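\documentclass[12pt,a4paper]{article}
\usepackage[textwidth=16cm,top=2.2cm,textheight=24cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\pl}{\partial}
\newcommand{\calE}{\mathcal E}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\BBB}{\mathscr B}
\newcommand{\CCC}{\mathscr C}
\newcommand{\DDD}{\mathscr D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bfZ}{\mathbf Z}
\newcommand{\rmC}{\mathrm C}
\newcommand{\rmD}{\mathrm D}
\newcommand{\rmH}{\mathrm H}
\newcommand{\rmL}{\mathrm L}
\newcommand{\weaks}{\overset{*}{\rightharpoonup}}
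\DeclareMathOperator{\PROB}{Prob}
\DeclareMathOperator{\Div}{div}
\newcommand{\STEP}[1]{\par\smallskip\textit{Step #1:}\ }

\begin{document}
\title{On a calibration for the membrane limit and the\\
reaction limit of entropic gradient systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Liero, Mielke, Peletier, and Renger found that the Wasserstein gradient
structure of a Fokker--Planck equation EDP-converges to a cosh-type
structure when a thin layer becomes a membrane, and when diffusion over a
high barrier becomes a reaction.

We derive the liminf estimates of both theorems from one pointwise
inequality, which is a completed square. It bounds the dissipation in the
layer, or on the barrier, by an expression that is linear in the density.
No rescaling, no compactness of density profiles, and no cell problem is
needed. We also prove the convergence of energies and solutions, which
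completes the proof of EDP-convergence.
\end{abstract}

\section{Introduction}

A gradient system (GS) with energy $\calE$ and dual dissipation potential
$\calR^*$ generates the equation $\dot u=\rmD_\xi\calR^*(u,-\rmD\calE(u))$.
To take limits of such systems, Liero, Mielke, Peletier, and Renger
\cite{LMPR} introduced EDP-convergence, named after the energy-dissipation
principle. It asks for convergence of solutions, for $\Gamma$-convergence of
energies, and for a liminf estimate, along arbitrary curves of bounded
energy, for De Giorgi's functional
\[
\DDD_\eps(u)=\int_0^T\calR_\eps(u,\dot u)
 +\calR_\eps^*\big(u,-\rmD\calE_\eps(u)\big)\dd t .
\]
Their main result is that quadratic potentials $\calR_\eps^*$ can have a limit
involving
\[
\CCC^*(\xi)=4\big(\cosh(\xi/2)-1\big).
\]
It consists of two theorems, one on a thin layer of low diffusivity
\cite[Sec.\,4]{LMPR} and one on diffusion over a high barrier
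\cite[Sec.\,5]{LMPR}. We prove both under the original hypotheses, see
Theorems \ref{th:Memb} and \ref{th:React}.

The arguments in \cite{LMPR} build on \cite{AMPSV} and deliberately omit
analytical details. A full proof for the barrier, with tilted energies, is
given in \cite[Sec.\,4]{PeSchli}. Thin structures are treated in \cite{FrLi},
and Frenzel and Mielke \cite{FrMi} recently gave a rigorous proof of the
membrane limit that covers nonlinear diffusion as well. These proofs share a
plan. One stretches the bottleneck to unit length, extracts a limiting density
profile in it, proves lower semicontinuity on the stretched domain, and
minimizes over all profiles. The last stage, the cell problem, was shortened
considerably in \cite[Sec.\,5]{Mielke} and \cite{FrMi}. The earlier stages
remain delicate, because the energy does not control the profile and there is no
compactness in time inside the bottleneck.

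Our proof never constructs the profile. As in \cite[Sec.\,5]{LMPR}, where this
step is credited to Maas and Mielke, we bound $\calR_\eps(u,\dot u)$ from below by
$\langle\xi,\dot u\rangle-\calR_\eps^*(u,\xi)$. If $f$ is the density of $u$ relative
to equilibrium, the bottleneck then contributes a weighted integral of
$2((\sqrt f)')^2-\frac12f(\xi')^2$. In \cite{LMPR} the force $\xi$ is fitted to the
limiting profile. We choose it in advance. Lemma \ref{le:Cal} gives explicit
functions $\Xi$ and $B$ on $[0,1]$ such that
\begin{equation}\label{eq:Cal}
2\big((\sqrt f)'\big)^2-\tfrac12 f\,\big((\Xi{\circ}\phi)'\big)^2
\ \geq\ \phi'\cdot\big(f\;B{\circ}\phi\big)'
\end{equation}
for \emph{every} $f$ and every $\phi$ with values in $[0,1]$. We call
\eqref{eq:Cal} a calibration, since for harmonic $\phi$ the weighted integral of
the right-hand side depends only on boundary values. That side is linear in
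$f$, so weak convergence suffices for passing to the limit. The functions $\Xi$
and $B$ contain a free parameter $s>0$, which is optimized afterwards. In place of
the cell problem we need only $\inf_{s>0}(sf_0+f_1/s)=2\sqrt{f_0f_1}$.

Several ingredients are borrowed. Behind $\Xi$ and $B$ lies the Hopf--Cole
factorization $f=p_+p_-$, $\xi=\log(p_+/p_-)$, familiar from Schr\"odinger's
problem \cite{Leonard}. It turns the above integrand into $2p_+'p_-'$, which
suggests taking $p_\pm$ affine. We claim no novelty for this substitution or for
its use on the cell problem; compare \cite{Mielke,FrMi}. For $\Xi=0$, inequality
\eqref{eq:Cal} is the Donsker--Varadhan bound for the Fisher information
\cite{DoVa}. Inserting $\eps$-dependent test functions into dual formulas is
common in large deviations \cite{FeKu}. The closest instance known to us is the
lower bound for the rate functional of an asymmetric Kramers problem in
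\cite{PeSchlo}. On the barrier we let $\phi$ solve a Poisson equation, as was done
in \cite{EvTa,SeTa} to prove convergence of solutions. Our contribution is to use
the factorization as an inequality at fixed $\eps>0$, which removes all four
stages listed above.

Section \ref{se:GS} contains the setting and the calibration. Section
\ref{se:Conv} treats energies and solutions for both models at once. Sections
\ref{se:Memb} and \ref{se:React} prove the two theorems and are independent of
each other. For completeness, two standard duality formulas are proved in the
appendix. We use EDP-convergence as defined in \cite{LMPR}. Some later
definitions also require recovery sequences for $\DDD_\eps$; we treat neither
these nor the nonlinear equations of \cite{FrMi}.

\section{Entropic gradient systems}\label{se:GS}

\subsection{Energy, solutions, and dissipation}\label{ss:Setting}

In both models the states are probability measures on a compact set
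$S\subset\R^n$, and there are equilibria $\pi_\eps\in\PROB(S)$, $\eps\ge0$, with
$\pi_\eps\weaks\pi_0$. We write $\langle\psi,u\rangle=\int\psi\dd u$ and identify
absolutely continuous measures with their Lebesgue densities. The energy is
\[
\calE_\eps(u)=\int_S\lambda_{\mathrm B}(f)\dd\pi_\eps=\int_S f\log f\dd\pi_\eps
\quad\text{for }u=f\pi_\eps,\qquad \lambda_{\mathrm B}(r)=r\log r-r+1,
\]
and $\calE_\eps(u)=\infty$ if $u\not\ll\pi_\eps$. For each $\eps\geq0$ we will
specify a space $\bfZ_\eps$ of $\rmC^1$ forces, a potential $\calR_\eps^*(u,\cdot)$ on
$\bfZ_\eps$ with Legendre transform $\calR_\eps(u,\cdot)$, and a quadratic form
$\fa_\eps$ on $\rmL^2(\pi_\eps)$. For smooth $f>0$ they are related by
\begin{equation}\label{eq:Form}
\calR_\eps^*(u,-\log f)=2\fa_\eps(\sqrt f),\qquad
\rmD_\xi\calR_\eps^*(u,-\log f)[\psi]=-\fa_\eps(f,\psi).
\end{equation}
For the cosh terms this follows from
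$\sqrt{ab}\,\CCC^*(\log\frac ab)=2(\sqrt a-\sqrt b)^2$ and
$\sqrt{ab}\,(\CCC^*)'(\log\frac ab)=a-b$.

By the second relation in \eqref{eq:Form}, the gradient-flow equation is the
linear equation $\dot f=L_\eps f$, where $L_\eps\le 0$ is the self-adjoint operator
of $\fa_\eps$. Our forms are closed, vanish on constants, and do not increase under
truncation. Hence $\ee^{tL_\eps}$ is a self-adjoint contraction that preserves
positivity and constants \cite[Thm.\,1.4.1]{FOT}, and it extends to
$\rmL^1(\pi_\eps)$. The \emph{solution} of the GS starting at $f\pi_\eps$ is
$u(t)=(\ee^{tL_\eps}f)\pi_\eps$.

The first relation gives the term $\calR_\eps^*(u,-\rmD\calE_\eps(u))$ its usual meaning
for general $u$, namely $\calS_\eps(u):=2\fa_\eps(\sqrt f)$ if $u=f\pi_\eps$ with $\sqrt f$
in the domain of $\fa_\eps$, and $\calS_\eps(u):=\infty$ otherwise. Thus
$\DDD_\eps(u)=\int_0^T\calR_\eps(u,\dot u)+\calS_\eps(u)\dd t$, with value $\infty$ if
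$\int_0^T\calS_\eps(u)\dd t=\infty$ or if $u$ has no weak time derivative. Whenever
$\int_0^T\calS_\eps(u)\dd t<\infty$, Legendre duality gives
\begin{equation}\label{eq:Dual}
\DDD_\eps(u)=\sup_{\xi}\BBB_\eps(u,\xi),\qquad
\BBB_\eps(u,\xi):=\int_0^T\calS_\eps(u)-\calR_\eps^*(u,\xi)-\langle\dot\xi,u\rangle\dd t,
\end{equation}
where $\xi$ ranges over $\rmC^1_{\mathrm c}({]0,T[};\bfZ_\eps)$, see Appendix
\ref{ap:Dual}.

\subsection{Three standard facts}

\textbf{(F1)} Let $\mu_\eps\weaks\mu$ be finite nonnegative measures on a compact set,
and let $N$ be closed with $\mu(N)=0$. If Borel functions $\psi_\eps$ are uniformly
bounded and converge, locally uniformly off $N$, to a function $\psi$ that is
continuous off $N$, then $\int\psi_\eps\dd\mu_\eps\to\int\psi\dd\mu$. To see this,
use a continuous cut-off to remove a neighborhood of $N$ of small $\mu$-measure.

\medskip\noindent
\textbf{(F2)} The relative entropy has the dual form \cite[Lem.\,9.4.4]{AGS}
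\[
\calE_\eps(u)=\sup_{\psi\in\rmC(S)}\Big(\langle\psi,u\rangle
 -\langle\ee^\psi-1,\pi_\eps\rangle\Big).
\]
In particular, it is jointly weak$^*$ lower semicontinuous in the two measures.

\medskip\noindent
\textbf{(F3)} Let $U\subset\R^d$ be bounded and open, let $\kappa>0$ be a function on $U$
with $\kappa$ and $1/\kappa$ bounded, and let $0\le f\in\rmL^1({]0,T[}\times U)$. Then
\[
\int_0^T\!\!\int_U2\kappa|\nabla\sqrt f|^2\dd x\dd t
=\sup_{b\in\rmC_{\mathrm c}^\infty({]0,T[}\times U;\R^d)}
-\int_0^T\!\!\int_U\Big(\Div b+\frac{|b|^2}{2\kappa}\Big)f\dd x\dd t,
\]
where the left-hand side is $\infty$ unless $\nabla\sqrt f\in\rmL^2$, see Appendix
\ref{ap:Fisher}.

\subsection{The calibration}

Given $\eta_0,\eta_1\in\R$ and $s>0$, define for $z\in[0,1]$
\begin{equation}\label{eq:XiB}
p_\pm(z)=(1{-}z)\,\ee^{\pm\eta_0/2}+z\,s\,\ee^{\pm\eta_1/2},\qquad
\Xi=\log\frac{p_+}{p_-},\qquad B=\frac{p_+'}{p_+}+\frac{p_-'}{p_-}.
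\end{equation}
These functions are smooth in $(z,\eta_0,\eta_1,s)$. For every $s$ we have
$\Xi(0)=\eta_0$ and $\Xi(1)=\eta_1$, and $\Xi\equiv0$ if $\eta_0=\eta_1=0$. When
$\eta_0,\eta_1,s$ depend on further variables, so do $\Xi$ and $B$, but we display
only the argument $z$.

\begin{lemma}[Calibration]\label{le:Cal}
(a) Let $I$ be a compact interval, $\phi\in\rmC^1(I;[0,1])$, and
$\sqrt f\in\rmH^1(I)$. Then \eqref{eq:Cal} holds a.e.\ in $I$.

(b) Let $D\subset\R^k$ be bounded and open, $0\le f_0,f_1\in\rmL^1(D)$, and
$\eta_0,\eta_1\in\rmL^\infty(D)$. Then
\[
\sup_{0<s\in\rmC^\infty(\R^k)}\int_Df_1B(1)-f_0B(0)
=\int_D2\big(\sqrt{f_1}-\sqrt{f_0}\big)^2-\sqrt{f_0f_1}\;\CCC^*(\eta_1{-}\eta_0).
\]
\end{lemma}

\begin{proof}
(a) Since $p_\pm$ are affine,
$B'=-(p_+'/p_+)^2-(p_-'/p_-)^2=-\frac12\big(B^2+(\Xi')^2\big)$. Hence the left-hand
side of \eqref{eq:Cal} minus the right-hand side equals
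\[
2\big((\sqrt f)'\big)^2-f'\phi'B(\phi)+\tfrac12f\,(\phi')^2B(\phi)^2
=\tfrac12\Big(2(\sqrt f)'-\sqrt f\,\phi'B(\phi)\Big)^2 .
\]

(b) With $\gamma=\cosh\frac{\eta_1-\eta_0}2$ we have $B(0)=2(\gamma s-1)$ and
$B(1)=2(1-\gamma/s)$, so
\[
f_1B(1)-f_0B(0)=2(f_0+f_1)-2\gamma\,(sf_0+f_1/s).
\]
The pointwise supremum over $s$ is $2(f_0+f_1)-4\gamma\sqrt{f_0f_1}$, which is the
claimed integrand. It is approached by the truncations $s_n$ of $\sqrt{f_1/f_0}$ to
$[1/n,n]$, where $0/0:=1$, and these satisfy $s_nf_0+f_1/s_n\le f_0+f_1$. Each $s_n$ is
an a.e.\ limit of smooth functions with values in $[1/n,n]$. Dominated convergence
gives the result.
\end{proof}

\section{Convergence of energies and solutions}\label{se:Conv}

\subsection{EDP-convergence and the limit of the energies}

The following is the notion of \cite[Sec.\,3.2]{LMPR}, except that there (i) is
required only along a subsequence.

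\begin{definition}[EDP-convergence]\label{def:EDP}
The GS $(\PROB(S),\calE_\eps,\calR_\eps^*)$ EDP-converge to
$(\PROB(S),\calE_0,\calR_0^*)$ if the following holds.
\begin{itemize}
\item[(i)] If $u_\eps$ are solutions with $u_\eps(0)\weaks u^0$ and
$\calE_\eps(u_\eps(0))\to\calE_0(u^0)<\infty$, then $u_\eps(t)\weaks u(t)$ and
$\calE_\eps(u_\eps(t))\to\calE_0(u(t))$ for all $t\in{]0,T]}$, where $u$ is the solution of
the limit system starting at $u^0$.
\item[(ii)] $\calE_\eps$ $\Gamma$-converges to $\calE_0$ in the weak$^*$ topology.
\item[(iii)] If arbitrary curves $u_\eps:[0,T]\to\PROB(S)$ converge to $u$ weakly$^*$
in $\rmL^\infty(0,T;\rmC(S)^*)$ and $\sup_{\eps,t}\calE_\eps(u_\eps(t))<\infty$, then
$\liminf_{\eps\to0}\DDD_\eps(u_\eps)\ge\DDD_0(u)$.
\end{itemize}
\end{definition}

In (iii) we use only that $u_\eps\weaks u$ as measures on $[0,T]\times S$. The energy
bound and (F2), applied on $[0,T]\times S$, show that $u$ has a density with respect to
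$\mathrm dt\otimes\pi_0$. If the liminf is infinite there is nothing to prove. Otherwise we
pass to a sequence that realizes it. Thus, in proving (iii) we may assume
\begin{equation}\label{eq:Wlog}
u_\eps=f_\eps\pi_\eps,\qquad u=f\pi_0,\qquad
\int_0^T\calS_\eps(u_\eps)\dd t\le\DDD_\eps(u_\eps)\le C .
\end{equation}

\begin{proposition}\label{pr:Energy}
Condition (ii) holds whenever $\pi_\eps\weaks\pi_0$.
\end{proposition}

\begin{proof}
The liminf estimate follows from (F2). If $u=f\pi_0$ with continuous $f>0$, then
$f\pi_\eps/\langle f,\pi_\eps\rangle$ is a recovery sequence. Every density of finite
energy is a limit of such densities, both in $\rmL^1(\pi_0)$ and in energy: truncate it
to $[1/n,n]$, approximate a.e.\ by continuous functions with the same bounds, and
normalize. A diagonal argument concludes the proof.
\end{proof}

\subsection{A criterion for the convergence of solutions}

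Let $\|\cdot\|_\eps$ be the norm of $\rmL^2(\pi_\eps)$. Following \cite{KuSh}, we say that
$g_\eps\in\rmL^2(\pi_\eps)$ converges \emph{strongly} to $g\in\rmL^2(\pi_0)$ if for each
$\delta>0$ there is $\psi\in\rmC(S)$ with
\[
\|g-\psi\|_0+\limsup\nolimits_{\eps\to0}\|g_\eps-\psi\|_\eps<\delta .
\]
This notion respects linear combinations and implies $\|g_\eps\|_\eps\to\|g\|_0$. The
next result reduces (i) to a statement on eigenfunctions. The last step of its
proof is a form of the relative entropy method \cite{Yau}.

\begin{proposition}\label{pr:Sol}
Assume that $\rmL^2(\pi_0)$ has an orthogonal basis of eigenfunctions $g$,
$L_0g=-\lambda g$, each of which is the strong limit of functions $g_\eps$ in the domain
of $L_\eps$ with $\|L_\eps g_\eps+\lambda g_\eps\|_\eps\to0$. Then condition (i) holds.
\end{proposition}

\begin{proof}
Fix $t>0$ and let $P_\eps=\ee^{tL_\eps}$.

\STEP{1. The semigroups} Duhamel's formula gives
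$\|P_\eps g_\eps-\ee^{-\lambda t}g_\eps\|_\eps\le t\|L_\eps g_\eps+\lambda g_\eps\|_\eps$. So
$P_\eps g_\eps\to P_0g$ strongly, and this extends to finite linear combinations $g$ of
basis elements. For $\psi\in\rmC(S)$ we have
$\|P_\eps\psi-P_\eps g_\eps\|_\eps\le\|\psi-g_\eps\|_\eps\to\|\psi-g\|_0$ and
$\|P_0\psi-P_0g\|_0\le\|\psi-g\|_0$. Since $\|\psi-g\|_0$ can be made arbitrarily small,
$P_\eps\psi\to P_0\psi$ strongly.

\STEP{2. Products} Let $v_\eps\weaks v_0$ with $\calE_\eps(v_\eps)\le C$, let
$h_\eps\to h_0$ strongly, and let $\Phi:\R\to\R$ be bounded and Lipschitz. We claim
\begin{equation}\label{eq:Prod}
\langle\Phi(h_\eps),v_\eps\rangle\to\langle\Phi(h_0),v_0\rangle .
\end{equation}
By (F2) we also have $\calE_0(v_0)\le C$. For $K>1$, the set where
$\mathrm dv_\eps/\mathrm d\pi_\eps>K$ has $v_\eps$-measure at most $(C{+}1)/\log K$. Hence, for
$\eps\ge0$ and $\psi\in\rmC(S)$,
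\[
\big\langle|\Phi(h_\eps)-\Phi(\psi)|,v_\eps\big\rangle\le
K\,\mathrm{Lip}(\Phi)\,\|h_\eps-\psi\|_\eps+2\|\Phi\|_\infty(C{+}1)/\log K .
\]
Choose first $K$ and then $\psi$, and use
$\langle\Phi(\psi),v_\eps\rangle\to\langle\Phi(\psi),v_0\rangle$. This proves \eqref{eq:Prod}.

\STEP{3. Relative entropy} The function $H(a,b)=a\log(a/b)$ is the supremum of the
linear functions $ra-\ee^{r-1}b$, $r\in\mathbb Q$. As $P_\eps$ preserves positivity,
$H(P_\eps f,P_\eps\ee^\psi)\le P_\eps H(f,\ee^\psi)$ for the density $f$ of $u_\eps(0)$ and
$\psi\in\rmC(S)$. Integration gives
\begin{equation}\label{eq:Contr}
\calE_\eps(u_\eps(t))-\langle\log P_\eps\ee^\psi,u_\eps(t)\rangle
\le\calE_\eps(u_\eps(0))-\langle\psi,u_\eps(0)\rangle .
\end{equation}
For $\psi=0$ this bounds $\calE_\eps(u_\eps(t))$. Since $P_\eps$ preserves upper and lower
bounds, \eqref{eq:Prod} applies to $P_\eps\psi$ and to $\log P_\eps\ee^\psi$. First,
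\[
\langle\psi,u_\eps(t)\rangle=\langle P_\eps\psi,u_\eps(0)\rangle
\to\langle P_0\psi,u^0\rangle=\langle\psi,u(t)\rangle .
\]
Second, \eqref{eq:Contr} and Young's inequality
$a\log b\le\lambda_{\mathrm B}(a)+b-1$ yield
\begin{align*}
\limsup_{\eps\to0}\calE_\eps(u_\eps(t))
&\le\calE_0(u^0)-\langle\psi,u^0\rangle+\langle\log P_0\ee^\psi,u(t)\rangle\\
&\le\big[\calE_0(u^0)-\langle\psi,u^0\rangle+\langle\ee^\psi-1,\pi_0\rangle\big]+\calE_0(u(t)).
\end{align*}
By (F2), the infimum of the bracket over $\psi$ is $0$, and
$\liminf\calE_\eps(u_\eps(t))\ge\calE_0(u(t))$.
\end{proof}

\section{From a thin layer to a membrane}\label{se:Memb}

Let $\Omega={]{-}1,1[}$ and $S=\overline\Omega$. We are given
$a_-,V_-\in\rmC^1([-1,0])$ and $a_*,a_+,V_*,V_+\in\rmC^1([0,1])$ with $a_\pm,a_*>0$,
$V_-(0)=V_*(0)$, and $V_*(1)=V_+(0)$. Set\footnote{In \cite{LMPR} the last entry is
printed as $V_+(x{+}\eps)$. We take the sign that makes $V_\eps$ continuous, as intended
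there. The proof does not depend on this choice.}
\[
(a_\eps(x),V_\eps(x))=\begin{cases}
(a_-(x),\,V_-(x))&\text{for }x<0,\\
(\eps a_*(x/\eps),\,V_*(x/\eps))&\text{for }0\le x\le\eps,\\
(a_+(x),\,V_+(x{-}\eps))&\text{for }x>\eps.
\end{cases}
\]
For $\eps=0$ the middle line is dropped. For $\eps\geq 0$ let
$\pi_\eps=w_\eps\,\mathrm dx\in\PROB(S)$ with $w_\eps=\ee^{-V_\eps}/Z_\eps$, and put
$\kappa_\eps=a_\eps w_\eps$ and $\Omega_\eps=\Omega\setminus[0,\eps]$. For $\eps>0$ the equation
$\dot u=(a_\eps(u'+uV_\eps'))'$ with no-flux boundary conditions corresponds to
\[
\calR_\eps^*(u,\xi)=\int_\Omega\frac{a_\eps}2(\xi')^2u\dd x,\qquad
\fa_\eps(g)=\int_\Omega\kappa_\eps(g')^2\dd x,
\]
where $\xi\in\bfZ_\eps=\rmC^1(S)$ and $g\in\rmH^1(\Omega)$. In the limit, forces lie in
$\bfZ_0=\rmC^1([-1,0])\times\rmC^1([0,1])$ and may have a jump $[\xi]=\xi(0^+)-\xi(0^-)$.

\begin{theorem}[{Thin layer, \cite[Sec.\,4]{LMPR}}]\label{th:Memb}
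The GS $(\PROB(S),\calE_\eps,\calR^*_\eps)$ EDP-converge to
$(\PROB(S),\calE_0,\calR_0^*)$, where for $u=fw_0$
\begin{align*}
\calR_0^*(u,\xi)&=\int_{\Omega_0}\frac{a_0}2(\xi')^2u\dd x
+A_*\sqrt{f(0^-)f(0^+)}\;\CCC^*([\xi]),\\
A_*&=\Big(\int_0^1\frac{Z_0\,\ee^{V_*(y)}}{a_*(y)}\dd y\Big)^{-1}.
\end{align*}
\end{theorem}

The limiting form is $\fa_0(g)=\int_{\Omega_0}\kappa_0(g')^2\dd x+A_*[g]^2$ on
$\rmH^1(\Omega_0)$. We use the following evident properties of the coefficients. The
functions $w_\eps$ on $\Omega$ and $a_\eps$ on $\Omega_\eps$ lie between two positive constants,
and they converge to $w_0$ and $a_0$ locally uniformly on $S\setminus\{0\}$. Moreover,
\[
A_\eps:=\Big(\int_0^\eps\frac{\mathrm dx}{\kappa_\eps}\Big)^{-1}=\frac{Z_0}{Z_\eps}A_*\to A_* .
\]
In the layer we will apply the calibration with
$\phi_\eps(x)=A_\eps\int_0^x\kappa_\eps^{-1}\dd y$, which maps $[0,\eps]$ onto $[0,1]$ and
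satisfies $\kappa_\eps\phi_\eps'=A_\eps$. The pointwise bounds $1/R\le u_\eps\le R$ assumed in
the argument of \cite{LMPR} are not needed.

\begin{proof}[Proof of Theorem \ref{th:Memb}]
Proposition \ref{pr:Energy} gives (ii). Steps 1 and 2 prove (iii), assuming
\eqref{eq:Wlog}, and Step 3 proves (i).

\STEP{1. Outside the layer} Every $b\in\rmC_{\mathrm c}^\infty({]0,T[}\times\Omega_0)$ is
admissible in (F3) on $\Omega_\eps$ for small $\eps$. Letting $\eps\to0$ and then taking the
supremum over $b$ gives
\begin{equation}\label{eq:Bulk}
C\ge\liminf_{\eps\to0}\int_0^T\!\!\int_{\Omega_\eps}2\kappa_\eps\big((\sqrt{f_\eps})'\big)^2\dd x\dd t
\ge\int_0^T\!\!\int_{\Omega_0}2\kappa_0\big((\sqrt f)'\big)^2\dd x\dd t .
\end{equation}
So $f'=2\sqrt f(\sqrt f)'$ is integrable on ${]0,T[}\times\Omega_0$, the traces
$f(\cdot,0^\pm)$ lie in $\rmL^1(0,T)$, and $\int_0^T\calS_0(u)\dd t<\infty$. We claim that, as
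measures on $[0,T]$,
\begin{equation}\label{eq:Trace}
f_\eps(\cdot,0)\weaks f(\cdot,0^-)\quad\text{and}\quad f_\eps(\cdot,\eps)\weaks f(\cdot,0^+).
\end{equation}
Indeed, for $\eps<\delta<1/2$, the Cauchy--Schwarz inequality and \eqref{eq:Wlog} give
\[
\int_0^T\Big|f_\eps(t,\eps)-\frac1\delta\int_\delta^{2\delta}\!f_\eps\dd x\Big|\dd t
\le\int_0^T\!\!\int_\eps^{2\delta}|f_\eps'|\dd x\dd t
\le C'\Big(\int_0^T\!\!\int_0^{2\delta}u_\eps\dd x\dd t\Big)^{1/2}.
\]
As $\eps\to0$, (F1) shows that the average converges weakly$^*$ to that of $f$, and that
the last integral converges to that of $u$. As $\delta\to0$, these limits tend to
$f(\cdot,0^+)$ in $\rmL^1(0,T)$ and to $0$, respectively. The left trace is treated in the
same way.

\STEP{2. Calibration of the layer} Fix $\eta\in\rmC^1_{\mathrm c}({]0,T[};\bfZ_0)$ and a
smooth function $s(t)>0$. Use \eqref{eq:XiB} with $\eta_0=\eta(t,0^-)$ and
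$\eta_1=\eta(t,0^+)$, and set
\[
\xi_\eps(t,x)=\begin{cases}\eta(t,x)&\text{for }x<0,\\
\Xi(\phi_\eps(x))&\text{for }0\le x\le\eps,\\
\eta(t,x{-}\eps)&\text{for }x>\eps.\end{cases}
\]
This function is Lipschitz and vanishes for $t$ near $0$ and $T$. By mollification,
\eqref{eq:Dual} implies $\DDD_\eps(u_\eps)\ge\BBB_\eps(u_\eps,\xi_\eps)$. The contribution of
the layer to $\calS_\eps-\calR_\eps^*$ is the integral of $\kappa_\eps$ times the left-hand side
of \eqref{eq:Cal}. Since $\kappa_\eps\phi_\eps'=A_\eps$, Lemma \ref{le:Cal}(a) gives
\begin{align*}
\DDD_\eps(u_\eps)\ge\int_0^T\Big[&\int_{\Omega_\eps}\Big(2\kappa_\eps\big((\sqrt{f_\eps})'\big)^2
-\frac{a_\eps}2(\xi_\eps')^2u_\eps\Big)\dd x-\langle\dot\xi_\eps,u_\eps\rangle\\
&+A_\eps\big(f_\eps(t,\eps)B(1)-f_\eps(t,0)B(0)\big)\Big]\dd t .
\end{align*}
The functions $\dot\xi_\eps$ and $\mathbf 1_{\Omega_\eps}a_\eps(\xi_\eps')^2$ are uniformly
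bounded and converge to $\dot\eta$ and $a_0(\eta')^2$ locally uniformly off $\{x=0\}$. By
(F1), \eqref{eq:Bulk}, and \eqref{eq:Trace},
\begin{align*}
\liminf_{\eps\to0}\DDD_\eps(u_\eps)\ge\int_0^T\Big[&\int_{\Omega_0}\Big(2\kappa_0\big((\sqrt f)'\big)^2
-\frac{a_0}2(\eta')^2u\Big)\dd x-\langle\dot\eta,u\rangle\\
&+A_*\big(f(t,0^+)B(1)-f(t,0^-)B(0)\big)\Big]\dd t .
\end{align*}
By Lemma \ref{le:Cal}(b), the supremum of the right-hand side over $s$ is
$\BBB_0(u,\eta)$. The supremum over $\eta$ is then $\DDD_0(u)$.

\STEP{3. Eigenfunctions} As $\rmH^1(\Omega_0)$ embeds compactly into $\rmL^2(\pi_0)$, there
is an orthogonal basis of eigenfunctions. Let $L_0g=-\lambda g$ and put
$J(x)=-\lambda\int_{-1}^xgw_0\dd y$. For all $v\in\rmH^1(\Omega_0)$ we have
$\fa_0(g,v)=-\int J'v\dd x$. Taking $v=1$ gives $J(1)=0$, and therefore
$\fa_0(g,v)=\int_{\Omega_0}Jv'\dd x+J(0)[v]$. This means $\kappa_0g'=J$ and $A_*[g]=J(0)$.
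Define
\[
g_\eps(x)=g(-1)+\int_{-1}^xJ/\kappa_\eps\dd y .
\]
Since $\int_0^\eps J/\kappa_\eps\dd y\to J(0)/A_*=[g]$, the $g_\eps$ are uniformly bounded and
converge to $g$ for all $x\ne0$, hence strongly. From $\kappa_\eps g_\eps'=J$ and $J(\pm1)=0$
we get $L_\eps g_\eps=J'/w_\eps=-\lambda gw_0/w_\eps$. Thus
$\|L_\eps g_\eps+\lambda g_\eps\|_\eps\to0$ by dominated convergence, and Proposition
\ref{pr:Sol} applies.
\end{proof}

\section{From a high barrier to a reaction}\label{se:React}

Now $\Omega\subset\R^d$ is a bounded Lipschitz domain with $|\Omega|=1$. Let
$\Upsilon=[0,7]$, $Q=\Omega\times\Upsilon$, and $S=\overline Q$. The potential
$V\in\rmC^2(\Upsilon)$ is nonnegative and vanishes exactly at $y=2$ and $y=6$, where
$V''>0$. Its maximum is attained only at $y=5$. (The further assumption $V''(5)<0$ of
\cite{LMPR} will not be used.) Given $m_\Omega,m_\Upsilon>0$, set
\[
w_\eps(y)=\frac{\ee^{-V(y)/\eps}}{\int_\Upsilon\ee^{-V/\eps}\dd\bar y},\qquad
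\tau_\eps=m_\Upsilon\int_\Upsilon\frac{\mathrm dy}{w_\eps},\qquad
\pi_\eps=\mathrm dx\otimes w_\eps\,\mathrm dy .
\]
Laplace's method gives
\begin{equation}\label{eq:Laplace}
w_\eps\,\mathrm dy\weaks\alpha_0\delta_2+\alpha_1\delta_6\quad\text{and}\quad
\nu_\eps:=\frac{m_\Upsilon}{\tau_\eps w_\eps}\,\mathrm dy\weaks\delta_5\quad\text{in }\PROB(\Upsilon),
\end{equation}
where $\alpha_0+\alpha_1=1$ and $\alpha_0/\alpha_1=\sqrt{V''(6)/V''(2)}$. So
$\pi_0=\mathrm dx\otimes(\alpha_0\delta_2+\alpha_1\delta_6)$. The equation
$\dot u=m_\Omega\Delta_xu+\tau_\eps\pl_y(\pl_yu+uV'/\eps)$ with no-flux boundary conditions
corresponds to
\begin{align*}
\calR_\eps^*(u,\xi)&=\int_Q\Big(\frac{m_\Omega}2|\nabla_x\xi|^2
 +\frac{\tau_\eps}2(\pl_y\xi)^2\Big)\dd u,&&\xi\in\bfZ_\eps=\rmC^1(S),\\
\fa_\eps(g)&=\int_Q\Big(m_\Omega|\nabla_xg|^2+\tau_\eps(\pl_yg)^2\Big)\dd\pi_\eps,&&g\in\rmH^1(Q).
\end{align*}
In the limit we identify a function on $\Omega\times\{2,6\}$ with a pair of functions on
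$\Omega$, and take $\bfZ_0=\rmC^1(\overline\Omega)^2$. A state $u=f\pi_0$ with $f=(f_0,f_1)$ has
the concentrations $c_j=\alpha_jf_j$.

\begin{theorem}[{High barrier, \cite[Sec.\,5]{LMPR}}]\label{th:React}
The GS $(\PROB(S),\calE_\eps,\calR_\eps^*)$ EDP-converge to
$(\PROB(S),\calE_0,\calR_0^*)$, where
\[
\calR_0^*(u,\eta)=\int_\Omega\frac{m_\Omega}2\big(c_0|\nabla\eta_0|^2+c_1|\nabla\eta_1|^2\big)
+m_\Upsilon\sqrt{\frac{c_0c_1}{\alpha_0\alpha_1}}\;\CCC^*(\eta_1{-}\eta_0)\dd x .
\]
\end{theorem}

The limiting form is
$\fa_0(g)=\int_\Omega m_\Omega\sum_j\alpha_j|\nabla g_j|^2+m_\Upsilon(g_1{-}g_0)^2\dd x$ on
$\rmH^1(\Omega)^2$. It generates the system
$\dot c_j=m_\Omega\Delta c_j+m_\Upsilon(f_{1-j}-f_j)$ with Neumann conditions. For symmetric
wells, this system was derived by Hilbert-space methods in \cite{PSV}. The proof below
uses nothing about $V$ beyond \eqref{eq:Laplace}. Unlike in Section \ref{se:Memb}, no
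traces occur: we bound all of $\DDD_\eps(u_\eps)$ from below by the integral of one bounded
function against $u_\eps$.

\begin{proof}[Proof of Theorem \ref{th:React}]
Proposition \ref{pr:Energy} gives (ii). Steps 1 to 3 prove (iii), assuming
\eqref{eq:Wlog}, and Step 4 proves (i).

\STEP{1. The function $\phi_\eps$} Let $h_\eps=1/\int_0^5w_\eps\dd y$ on $[0,5]$ and
$h_\eps=-1/\int_5^7w_\eps\dd y$ on ${]5,7]}$. These two values tend to $1/\alpha_0$ and
$-1/\alpha_1$. The function $J_\eps(y)=\int_0^yh_\eps w_\eps\dd\bar y$ increases from
$J_\eps(0)=0$ to $J_\eps(5)=1$ and then decreases to $J_\eps(7)=0$. By \eqref{eq:Laplace}
it tends to $1$ uniformly near $y=5$, so $J_\eps\nu_\eps\weaks\delta_5$. Define the increasing
function $\phi_\eps\in\rmC^1(\Upsilon;[0,1])$ and the constant $m_\eps>0$ by
\begin{equation}\label{eq:phi}
\tau_\eps w_\eps\phi_\eps'=m_\eps J_\eps,\qquad\phi_\eps(0)=0,\qquad\phi_\eps(7)=1 .
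\end{equation}
Then $\phi_\eps'\,\mathrm dy=(m_\eps/m_\Upsilon)J_\eps\nu_\eps$. Hence $m_\eps\to m_\Upsilon$, and
$\phi_\eps\to\mathbf 1_{\{y>5\}}$ locally uniformly off $y=5$.

\STEP{2. A linear lower bound} Fix $\eta=(\eta_0,\eta_1)\in\rmC^1_{\mathrm c}({]0,T[};\bfZ_0)$,
a smooth function $s(t,x)>0$, and $b_0,b_1\in\rmC_{\mathrm c}^\infty({]0,T[}\times\Omega;\R^d)$.
Put $b=b_0$ for $y\le5$ and $b=b_1$ for $y>5$. With $\Xi$ and $B$ from \eqref{eq:XiB},
the force $\xi_\eps=\Xi(\phi_\eps(y))$ is admissible in \eqref{eq:Dual}. For a.e.\ $(t,x)$
we apply Lemma \ref{le:Cal}(a) in the variable $y$, use \eqref{eq:phi}, and integrate by
parts:
\begin{align*}
\int_\Upsilon\tau_\eps w_\eps\Big(2(\pl_y\sqrt{f_\eps})^2-\tfrac12f_\eps(\pl_y\xi_\eps)^2\Big)\dd y
&\ge m_\eps\int_\Upsilon J_\eps\,\pl_y\big(f_\eps B(\phi_\eps)\big)\dd y\\
&=-m_\eps\int_\Upsilon h_\eps B(\phi_\eps)\,u_\eps\dd y .
\end{align*}
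The remaining part of $\calS_\eps(u_\eps)$ is
$\int_Q2m_\Omega|\nabla_x\sqrt{u_\eps}|^2\dd x\dd y$, which we estimate for each $y$ by (F3).
Altogether,
\begin{equation}\label{eq:Linear}
\DDD_\eps(u_\eps)\ge-\int_0^T\Big\langle\dot\xi_\eps+\frac{m_\Omega}2|\nabla_x\xi_\eps|^2
+\Div_xb+\frac{|b|^2}{2m_\Omega}+m_\eps h_\eps B(\phi_\eps),\ u_\eps\Big\rangle\dd t .
\end{equation}

\STEP{3. Passing to the limit} The functions $\pl_t\Xi$, $\nabla_x\Xi$, and $B$ are
continuous in $(t,x,z)\in[0,T]\times\overline\Omega\times[0,1]$ and do not depend on $\eps$. By
Step 1, the function paired with $u_\eps$ in \eqref{eq:Linear} is therefore uniformly
bounded and converges locally uniformly off the $u$-null set $\{y=5\}$. Using (F1) and
$\Xi(j)=\eta_j$ we find
\begin{align*}
\liminf_{\eps\to0}\DDD_\eps(u_\eps)\ge\int_0^T\!\!\int_\Omega\Big[
&-\sum_{j=0}^1\Big(\dot\eta_j+\frac{m_\Omega}2|\nabla\eta_j|^2
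 +\Div b_j+\frac{|b_j|^2}{2m_\Omega}\Big)c_j\\
&+m_\Upsilon\big(f_1B(1)-f_0B(0)\big)\Big]\dd x\dd t .
\end{align*}
By (F3), the supremum over $b_0,b_1$ produces the terms $2m_\Omega|\nabla\sqrt{c_j}|^2$. In
particular $\int_0^T\calS_0(u)\dd t<\infty$. By Lemma \ref{le:Cal}(b), the supremum over $s$
then turns the right-hand side into $\BBB_0(u,\eta)$. The supremum over $\eta$ is
$\DDD_0(u)$.

\STEP{4. Eigenfunctions} Let $\omega$ run through an orthogonal basis of $\rmL^2(\Omega)$
of Neumann eigenfunctions, $-m_\Omega\Delta\omega=\mu\omega$, and let
$\sigma=m_\Upsilon/(\alpha_0\alpha_1)$. The pairs $(\omega,\omega)$ and
$(-\alpha_1\omega,\alpha_0\omega)$ form an orthogonal basis of eigenfunctions of $L_0$, with
$\lambda=\mu$ and $\lambda=\mu+\sigma$, respectively. For the first pair we take
$g_\eps=\omega(x)$, which is an exact eigenfunction of $L_\eps$. For the second we take
$g_\eps=\omega(x)(\phi_\eps(y)-\alpha_1)$. By \eqref{eq:phi} and $J_\eps(0)=J_\eps(7)=0$, it lies in
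the domain of $L_\eps$, and
\[
L_\eps g_\eps+(\mu{+}\sigma)g_\eps=\omega\cdot\big[m_\eps h_\eps+\sigma(\phi_\eps-\alpha_1)\big].
\]
The bracket is uniformly bounded. Locally uniformly, it tends to
$m_\Upsilon/\alpha_0-\sigma\alpha_1=0$ for $y<5$ and to $-m_\Upsilon/\alpha_1+\sigma\alpha_0=0$ for
$y>5$. By (F1) its norm in $\rmL^2(w_\eps\,\mathrm dy)$ tends to $0$. To see that $g_\eps$
converges strongly, approximate $\omega$ in $\rmL^2(\Omega)$ by a continuous function, and
replace $\phi_\eps$ by a fixed $\phi\in\rmC(\Upsilon;[0,1])$ with $\phi(2)=0$ and $\phi(6)=1$.
Here (F1) gives $\int_\Upsilon(\phi_\eps-\phi)^2w_\eps\dd y\to0$. Thus Proposition \ref{pr:Sol}
applies.
\end{proof}

\appendix
\section{Two duality formulas}

Both formulas are standard, and neither involves the limit $\eps\to0$.

\subsection{The Fisher information}\label{ap:Fisher}

We prove (F3). If $\nabla\sqrt f\in\rmL^2$, then ``$\ge$'' follows by integrating
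\[
2\kappa|\nabla\sqrt f|^2-b\cdot\nabla f+\frac{|b|^2}{2\kappa}f
=\frac1{2\kappa}\big|2\kappa\nabla\sqrt f-b\sqrt f\big|^2\ge0 .
\]
Conversely, let the supremum be finite. Then $b\mapsto-\iint f\Div b$ is bounded in the
norm of the weighted space $\rmL^2(f/\kappa)$. By Riesz' theorem, $\nabla f=fv/\kappa$ for some
$v\in\rmL^2(f/\kappa)$, and the supremum equals $\iint|v|^2f/(2\kappa)$. Letting $\delta\to0$ in
$\nabla\sqrt{f+\delta}=fv/(2\kappa\sqrt{f+\delta})$ gives $\nabla\sqrt f=\sqrt f\,v/(2\kappa)$, so
the left-hand side of (F3) has the same value. \qed

\subsection{The dissipation functional}\label{ap:Dual}

We prove \eqref{eq:Dual}, dropping the index $\eps\geq0$. We call $\dot u(t)\in\bfZ^*$ the
weak time derivative of $u$ if, for each $\eta\in\bfZ$, the function $\langle\eta,u\rangle$
lies in $\mathrm W^{1,1}(0,T)$ and has the derivative $\langle\eta,\dot u\rangle$. Let
$\int_0^T\calS(u)\dd t<\infty$. In all our systems $\bfZ$ is separable, $\calR^*(u(t),\cdot)$ is
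continuous, and $k_r(t):=\sup_{\|\eta\|\le r}\calR^*(u(t),\eta)$ is integrable for each $r$.
For the membrane, the last property holds because the traces of $f$ lie in
$\rmL^1(0,T)$. We have to show that
\[
M:=\sup_\xi\int_0^T-\langle\dot\xi,u\rangle-\calR^*(u,\xi)\dd t
\]
equals $\int_0^T\calR(u,\dot u)\dd t$ if $\dot u$ exists, and is infinite otherwise.

If $\int_0^T\calR(u,\dot u)\dd t<\infty$, then $\|\dot u\|\le\calR(u,\dot u)+k_1$ is integrable. We
may thus integrate by parts, first for finite sums $\xi=\sum_i\chi_i(t)\eta^i$ and then,
by density, for all $\xi$. The Young--Fenchel inequality gives
$M\le\int_0^T\calR(u,\dot u)\dd t$.

Now let $M<\infty$. Take $\xi=\pm r\chi(t)\eta$ with $\|\eta\|\le1$, $|\chi|\le1$, and $\chi$
supported in an open set $O\subset{]0,T[}$. This gives
\[
\Big|\int_0^T\dot\chi\,\langle\eta,u\rangle\dd t\Big|\le\frac1r\Big(M+\int_Ok_r\dd t\Big).
\]
So the derivative of $\langle\eta,u\rangle$ is a finite measure. Choosing first $r$ large and
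then $|O|$ small shows that it has a density $v_\eta\in\rmL^1(0,T)$. Let
$\{\eta^1=0,\eta^2,\dots\}$ be a dense $\mathbb Q$-linear subspace of $\bfZ$. In
$\xi=\sum_{i\le n}\chi_i\eta^i$, let the $\chi_i$ tend boundedly a.e.\ to the indicator
functions of an arbitrary measurable partition of ${]0,T[}$. The best partition gives
\[
\int_0^T\max_{i\le n}\big(v_{\eta^i}-\calR^*(u,\eta^i)\big)\dd t\le M .
\]
By monotone convergence, $G:=\sup_i\big(v_{\eta^i}-\calR^*(u,\eta^i)\big)$ satisfies
$\int_0^TG\dd t\le M$. For a.e.\ $t$, the map $\eta^i\mapsto v_{\eta^i}(t)$ is $\mathbb Q$-linear
and bounded on the unit ball by $G(t)+k_1(t)$, so it extends to some
$\dot u(t)\in\bfZ^*$. By dominated convergence this is the weak time derivative of $u$, and
$\calR(u,\dot u)=G$. Hence $\int_0^T\calR(u,\dot u)\dd t\le M$. \qed

\end{document}
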